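\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Modular Kronecker products with the natural module: socles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
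\begin{document}

\begin{abstract}
We determine the socle and the head of $D^\lambda\otimes D^{(n-1,1)}$ for every simple module $D^\lambda$ over the symmetric group $S_n$ in every odd characteristic. The answer is given in terms of the crystal on partitions. We also show that, outside the block of $D^\lambda$, every nonzero block component of this product is indecomposable. Both results rest on a general theorem about the functors $E_iF_j$ in a simply laced categorical action. As another application we compute the socle of the tensor product of a simple $\GL_n$-module with $\gl_n$.
\end{abstract}
\maketitle

\section{Introduction}
The Kronecker problem asks for the structure of a tensor product of two simple modules over a symmetric group. In characteristic $0$ its first nontrivial case has a classical answer. To tensor with the natural module, labelled by $(n-1,1)$, one removes a box from a Young diagram and adds a box, in all possible ways, and then discards one copy of the original diagram.

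In characteristic $p>0$ such products are rarely semisimple, and one asks for their socles. For restriction and for induction taken separately, the socle is given by Kleshchev's branching rule, \cite{K1}, \cite{K2}. This rule was extended to translation functors for $\GL_n$ in \cite{BK1}, to affine Hecke algebras in \cite{GV}, and to arbitrary $\slt_2$-categorifications in \cite{CR}. However, the Kronecker product involves a composition of restriction and induction. The intermediate module is not semisimple and its composition factors are unknown in general. A priori any of them can contribute to the socle of the induced module.

The closest earlier results concern irreducibility. Bessenrodt and Kleshchev, \cite{BeK}, proved that in odd characteristic a product of two simple modules of dimension greater than $1$ is never simple, and Morotti, \cite{Mo}, classified the simple products in characteristic $2$. These papers, as well as \cite{KMT}, use the branching rule to study maps from small permutation modules to $\End_\F(D^\lambda)$. For the natural module this amounts to studying the occurrences of $D^\lambda$ itself in the socle of the product. To the best of our knowledge, the whole socle has not been determined before.

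The goal of this paper is to determine it for all odd $p$, all $n$ and all $\lambda$. It turns out that removing a box of residue $i$ and adding a box of residue $j\neq i$ contributes at most two simple modules, namely $\tf_j\te_iD^\lambda$ and $\te_i\tf_jD^\lambda$. Both can occur in the same indecomposable summand. When $p$ divides $n$, the module $D^{(n-1,1)}$ is only a subquotient of the permutation module, and in the principal block up to two further simple modules appear. They come from extensions that split over $S_{n-1}$, and we classify all such extensions. Two things are left open. We do not treat characteristic $2$, see Remark \ref{Rem:p2}. Also, for the component of the product in the block of $D^\lambda$ we find the socle but not the indecomposable summands.

The paper is organized as follows. Sections \ref{S_cat} and \ref{S_sym} collect known facts on categorical actions and on symmetric groups. In Section \ref{S_EF} we describe the socle of $E_iF_jL$ for a simple object $L$ in any simply laced categorical action. In Section \ref{S_main} we state and prove the main result, Theorem \ref{Thm:main}, and finish with applications.

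\section{Categorical actions}\label{S_cat}
\subsection{$\slt_2$-categorifications}
Let $\F$ be an algebraically closed field. Let $\Cat$ be an $\F$-linear abelian category whose objects have finite length and whose $\Hom$ spaces are finite dimensional. An $\slt_2$-categorification on $\Cat$ in the sense of \cite[5.2]{CR} includes exact biadjoint functors $E,F$ and an action of a (possibly degenerate) affine Hecke algebra $H_r$ on $E^r$ for each $r$. There is a scalar $a$ such that $X_t-a$ acts nilpotently for every polynomial generator $X_t$ of $H_r$. By adjunction, $H_r$ also acts on $F^r$. We write $x$ for the endomorphism $X_1-a$ of $E$ or of $F$.

The algebra $H_r$ has a unique simple module $K_r$ on which all $X_t-a$ are nilpotent. Its dimension is $r!$, and its restriction to either of the two standard copies of $H_{r-1}$ has simple socle. The quotient of $H_r$ by the central character of $K_r$ is a matrix algebra. See \cite[Section 3]{CR} and \cite[Theorem 4.3.2]{K2}.

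For a simple object $L$ put
$$\eps(L):=\max\{r\mid E^rL\neq0\},\qquad \varphi(L):=\max\{r\mid F^rL\neq0\}.$$
The weight of $L$ is $\wt(L)=\varphi(L)-\eps(L)$. The functor $E$ raises weights by $2$.

\begin{Prop}[\cite{CR}, Lemma 5.13, Proposition 5.20, Theorem 5.27]\label{Prop:CR}
Let $L$ be simple with $r:=\eps(L)>0$.
\begin{enumerate}
\item The socle and the head of $EL$ are isomorphic to the same simple object $\te L$. We have $\eps(\te L)=r-1$ and $E^rL\cong(\te^{\,r}L)^{\oplus r!}$.
\item The multiplicity of $\te L$ in $EL$ is $r$. Every other composition factor $L'$ of $EL$ has $\eps(L')<r-1$.
\item $\End(EL)=\F[x]/(x^r)$.
\item If $\wt(L)\leqslant0$, then $FEL\cong EFL\oplus L^{\oplus(-\wt L)}$.
\end{enumerate}
Assertions (1)--(3) also hold for $F,\varphi,\tf$ in place of $E,\eps,\te$.
\end{Prop}

We set $\te L=0$ if $EL=0$, and similarly for $\tf$. For simple $L,L'$ the equalities $\te L=L'$ and $\tf L'=L$ are equivalent.

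We will use two consequences. First, all composition factors of $FL$ have the same weight, so (2) for $F$ gives
\begin{equation}\label{eq:F_factors}
\eps(L')\leqslant\eps(L)\quad\text{for every composition factor $L'\neq\tf L$ of $FL$.}
\end{equation}
Second, the objects $x^tFL/x^{t+1}FL$ with $0\leqslant t<\varphi(L)$ are nonzero quotients of $FL$, so each of them contains $\tf L$. Comparing with (2) and arguing dually, we see that if $FL\neq0$, then
\begin{equation}\label{eq:once}
\text{$\tf L$ occurs exactly once in the cokernel and in the kernel of $x$ on $FL$.}
\end{equation}

\subsection{Simply laced actions}\label{SS_sl}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $a_{ij}\in\{0,-1\}$ for $i\neq j$. We call $i$ and $j$ \emph{adjacent} if $a_{ij}=-1$. By a \emph{simply laced action} on $\Cat$ we mean a family of $\slt_2$-categorifications $(E_i,F_i)$, $i\in I$, with the following properties.
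\begin{itemize}
\item[(A1)] $E_iF_j\cong F_jE_i$ for $i\neq j$.
\item[(A2)] The operators $e_i=[E_i]$, $f_i=[F_i]$ define an action of the Kac--Moody algebra of $(a_{ij})$ on the rational Grothendieck group, and the classes of simples are weight vectors.
\end{itemize}
All the properties listed so far are preserved when we pass to $\Cat^{opp}$, and also when we interchange all the $E_i$ with the $F_i$. We use the notation $\eps_i,\varphi_i,\wt_i,\te_i,\tf_i$.

Let $L$ be simple and $i\neq j$. By (A1),
\begin{equation}\label{eq:monot}
\begin{split}
\eps_i(L')\leqslant\eps_i(L)&\quad\text{for every composition factor $L'$ of $F_jL$,}\\
\varphi_i(L')\leqslant\varphi_i(L)&\quad\text{for every composition factor $L'$ of $E_jL$.}
\end{split}
\end{equation}
An object with zero class is zero, so the Serre relations give:
\begin{equation}\label{eq:Serre}
\text{if $E_jL=0$, then $E_j^2E_iL=0$, and $E_jE_iL=0$ unless $i,j$ are adjacent;}
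\end{equation}
\begin{equation}\label{eq:Serre2}
\text{if $E_jL=0$ and $E_i^2L=0$, then $E_iE_jE_iL=0$.}
\end{equation}

\section{Symmetric groups}\label{S_sym}
\subsection{Branching functors}\label{SS_branch}
In this section $\operatorname{char}\F=p>2$ and $I=\Z/p\Z$. Let $J_t=\sum_{s<t}(s\,t)$ be the Jucys--Murphy elements. For an $\F S_n$-module $Y$, let $E_iY$ be the generalized $i$-eigenspace of $J_n$, viewed as an $\F S_{n-1}$-module. Let $F_i$ be the adjoint functor. Then $\Res=\bigoplus_iE_i$ and $\Ind=\bigoplus_iF_i$.

These functors form a simply laced action on $\bigoplus_n\F S_n\operatorname{-mod}$, in which $i,j$ are adjacent exactly when $i-j=\pm1$, see \cite[7.1]{CR} and \cite[Chapter 9]{K2}. Property (A1) is obtained by taking block components in the Mackey formula $\Res\Ind\cong\Ind\Res\oplus\operatorname{Id}$.

The simple $\F S_n$-modules $D^\lambda$ are labelled by the $p$-regular partitions of $n$ and are self-dual. The crystal operators are computed as follows, \cite[Chapter 11]{K2}. The residue of the box in row $a$ and column $b$ is $b-a\in I$. List the addable and the removable boxes of $\lambda$ of residue $i$ from top to bottom, writing $+$ for an addable box and $-$ for a removable one. Delete consecutive pairs $+-$ as long as possible. What remains is $\eps_i(D^\lambda)$ minuses followed by $\varphi_i(D^\lambda)$ pluses. The operator $\te_i$ removes the box of the last remaining $-$, and $\tf_i$ adds the box of the first remaining $+$.

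For a simple module $D$ we put
$$\tau(D):=\{i\in I\mid E_iD\neq0\},\qquad |\eps|(D):=\sum_{i\in I}\eps_i(D).$$
The set $\tau(D)$ is nonempty for $n\geqslant1$.

\subsection{Blocks}\label{SS_blocks}
The block of $D^\lambda$ is determined by the multiset of residues of $\lambda$, or, equivalently, by $n$ and the $p$-core of $\lambda$. The number $\wt_i(D^\lambda)$ equals the number of addable $i$-boxes of the core minus the number of removable ones. A core never has both an addable and a removable box of the same residue. So, if the core is nonempty, there is $i$ such that $\wt_i<0$ on the whole block. If the core is empty, then $p\mid n$ and the block is principal.

\subsection{Gradings}\label{SS_grad}
The following facts from \cite[Section 4]{BK2} will be needed only for $p=3$. The algebra $\F S_n$ is graded, and every simple module has a unique self-dual graded lift, which we fix. The functors $E_i,F_i$ have graded lifts that commute with the duality. For simple $L$ with $F_iL\neq 0$, the head of $F_iL$ is $\tf_iL$ shifted by $1-\varphi_i(L)$, and the socle is $\tf_iL$ shifted by $\varphi_i(L)-1$.

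If $i\neq j$ and both $L$ and $E_iL$ are simple, then $E_iF_jL\cong F_jE_iL$ as graded modules. Indeed, these modules are isomorphic when ungraded and are indecomposable or zero. Hence they are isomorphic up to a shift, and self-duality forces the shift to be zero.

\section{The functors $E_iF_j$}\label{S_EF}
\subsection{Statement}
Let $\Cat$ be a category with a simply laced action.

\begin{Thm}\label{Thm:EF}
Let $L$ be a simple object of $\Cat$.
\begin{enumerate}
\item The socle and the head of $F_iE_iL$ are isomorphic to $L^{\oplus\eps_i(L)}$. Those of $E_iF_iL$ are isomorphic to $L^{\oplus\varphi_i(L)}$.
\item Let $i\neq j$. The socle and the head of $E_iF_jL$ are multiplicity free. Their constituents are the nonzero elements of the set $\{\tf_j\te_iL,\ \te_i\tf_jL\}$.
\item For $i\neq j$ the object $E_iF_jL$ is zero or indecomposable.
\end{enumerate}
\end{Thm}

Assertion (1) is a direct consequence of the branching rule. The new part is (2) and (3).

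\subsection{Preliminary considerations}
The first lemma concerns a single $\slt_2$-categorification. It is a variant of the Kato module argument of \cite{GV}.

\begin{Lem}\label{Lem:uniform}
Let $r\geqslant1$, and let $Q$ be an object such that the socle of $E^rQ$ is $L_0^{\oplus r!}$ for a simple $L_0$. If $X',X''\subset EQ$ are subobjects with $X'\cap X''=0$, then $E^{r-1}X'=0$ or $E^{r-1}X''=0$.
\end{Lem}
\begin{proof}
The $H_r$-module $V:=\Hom(L_0,E^rQ)$ has dimension $r!$, and the $X_t-a$ are nilpotent on it. So $V\cong K_r$. Consider the copy of $H_{r-1}$ that acts on the first factor of $E^r=E^{r-1}E$. The spaces $\Hom(L_0,E^{r-1}X')$ and $\Hom(L_0,E^{r-1}X'')$ are $H_{r-1}$-submodules of $V$ with zero intersection. As $V$ has simple socle over $H_{r-1}$, one of them vanishes. It remains to note that every nonzero subobject of $E^rQ$ contains $L_0$.
\end{proof}

\begin{Lem}\label{Lem:dichotomy}
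Let $i\neq j$, and let $L,L'$ be simple with $\Hom(L',E_iF_jL)\neq0$. Then this space is one-dimensional, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\eps_i(L')=\eps_i(L)-1$ and $L'=\tf_j\te_iL$;
\item[(b)] $\varphi_i(L')=\varphi_i(L)+1$ and $L'=\te_i\tf_jL$.
\end{itemize}
\end{Lem}
\begin{proof}
By (A1) and biadjointness,
\begin{equation}\label{eq:adj}
\Hom(F_iL',F_jL)\cong\Hom(L',E_iF_jL)\cong\Hom(E_jL',E_iL)\cong\Hom(F_iE_jL',L).
\end{equation}

{\it Step 1.} Put $r:=\eps_i(L)$ and
$$\alpha:=r-1-\eps_i(L'),\qquad \beta:=\varphi_i(L')-1-\varphi_i(L).$$
We have $E_i^rE_iF_jL\cong F_jE_i^{r+1}L=0$, so $\alpha\geqslant0$. Since $L$ is a quotient of $F_iE_jL'$, we get $\beta\geqslant0$ in the same way. On the other hand, $\wt_i(L')=\wt_i(L)+2-a_{ij}$, which means that
\begin{equation}\label{eq:sum}
\alpha+\beta=-a_{ij}\leqslant1.
\end{equation}
So $\alpha=0$ or $\beta=0$.

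{\it Step 2.} Suppose $\alpha=0$. By (\ref{eq:adj}) there is a nonzero morphism $E_jL'\to E_iL$, and so $\te_jL'$ is a composition factor of $E_iL$. The object $L'$ is a composition factor of $F_j\te_jL'$, so (\ref{eq:monot}) gives $\eps_i(\te_jL')\geqslant\eps_i(L')=r-1$. Proposition \ref{Prop:CR}(2) now forces $\te_jL'=\te_iL$. This proves (a).

Next, put $Q:=F_jL$. The object $E_i^rQ\cong(F_j\te_i^{\,r}L)^{\oplus r!}$ is nonzero because it contains $E_i^{r-1}L'$. So $Q$ satisfies the assumption of Lemma \ref{Lem:uniform}. By that lemma, $E_iQ$ cannot contain $L'\oplus L'$. Hence the spaces (\ref{eq:adj}) are one-dimensional.

{\it Step 3.} Suppose $\beta=0$. Pass to $\Cat^{opp}$ and interchange the $E$'s with the $F$'s. The last space in (\ref{eq:adj}) then takes the form of the second one, with the roles of $L$ and $L'$ exchanged, and the condition $\beta=0$ becomes $\alpha=0$. By Step 2 this space is one-dimensional and $L=\te_j\tf_iL'$. This proves (b).
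\end{proof}

\subsection{Proof of Theorem \ref{Thm:EF}}
For (1) and (2) it is enough to treat socles, since heads are socles in $\Cat^{opp}$.

For a simple $L'$ we have $\Hom(L',F_iE_iL)=\Hom(E_iL',E_iL)$. If this space is nonzero, then $\te_iL'$ occurs in $E_iL$ and $\te_iL$ occurs in $E_iL'$. For $L'\neq L$, Proposition \ref{Prop:CR}(2) would give both $\eps_i(L')<\eps_i(L)$ and $\eps_i(L)<\eps_i(L')$. For $L'=L$ the space has dimension $\eps_i(L)$. The object $E_iF_iL$ is treated symmetrically. This proves (1).

Let $i\neq j$ and $X:=E_iF_jL$. Put $L_1:=\tf_j\te_iL$ and $L_2:=\te_i\tf_jL$. By exactness and (A1), both $L_1$ and $L_2$ embed into $X$. So (2) follows from Lemma \ref{Lem:dichotomy}.

To prove (3), suppose $X=X_1\oplus X_2$ with $X_1,X_2\neq0$. Then $L_1,L_2$ are nonzero and distinct, and the head of $X$ is $L_1\oplus L_2$. Put $r:=\eps_i(L)$ and $Q:=F_jL$. Since $L_1\neq L_2$, the object $L_1$ satisfies (a) of Lemma \ref{Lem:dichotomy}. So $\eps_i(L_1)=r-1$, and $Q$ satisfies the assumption of Lemma \ref{Lem:uniform}. We may therefore assume that $E_i^{r-1}X_2=0$. Then $L_1$ does not occur in $X_2$, and so the head of $X_2$ is $L_2$ and the head of $X_1$ is $L_1$.

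Let $Q_2$ be the image of the morphism $F_iX_2\to Q$ adjoint to the inclusion $X_2\subset E_iQ$. Then $X_2\subset E_iQ_2$. All composition factors of $X_2$ have $\eps_i\leqslant r-2$, so $E_i^rQ_2=0$ by (\ref{eq:F_factors}). As $E_i^rQ\neq0$, the subobject $Q_2$ is proper. Hence it lies in the kernel of the projection of $Q$ to its simple head $\tf_jL$. So the epimorphism
$$X=E_iQ\twoheadrightarrow E_i\tf_jL\twoheadrightarrow L_2$$
vanishes on $X_2$. Thus $L_2$ is a quotient of $X_1$, a contradiction. \qed

\begin{Rem}\label{Rem:p2}
For symmetric groups in characteristic $2$ we have $a_{01}=-2$. Then (\ref{eq:sum}) also allows $\alpha=\beta=1$, and our argument says nothing about this case.
\end{Rem}

\section{Structure of the tensor product}\label{S_main}
\subsection{Main result}
From now on $\operatorname{char}\F=p>2$ and $n\geqslant2$. We say that simple $\F S_n$-modules $D,D'$ are \emph{partners} if $\tau(D)\cap\tau(D')=\varnothing$ and
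\begin{equation}\label{eq:partner}
\eps_j(D)=\eps_i(D')=1,\quad \te_i\te_jD=\te_j\te_iD'\neq0\quad\text{for all } j\in\tau(D),\ i\in\tau(D').
\end{equation}
This relation is an analog of the star operation of \cite{KL}. Partners lie in the same block. By (\ref{eq:Serre}), the residues $i,j$ in (\ref{eq:partner}) are adjacent. So, for any fixed $j\in\tau(D)$, a partner of $D$ has the form $\tf_i\tf_j\te_i\te_jD$ with $i=j\pm1$. In particular, $D$ has at most two partners, and they can be found from its label by the rule of Subsection \ref{SS_branch}.

\begin{Thm}\label{Thm:main}
Let $D=D^\lambda$ be a simple $\F S_n$-module and $T:=D\otimes D^{(n-1,1)}$. Let $T_0$ be the component of $T$ in the block of $D$.
\begin{enumerate}
\item We have $T\cong T_0\oplus\bigoplus_{i\neq j}F_jE_iD$, and the summands lie in pairwise distinct blocks. For $i\neq j$ the module $F_jE_iD$ is zero or indecomposable. Its socle is the direct sum of the nonzero elements of the set $\{\tf_j\te_iD,\ \te_i\tf_jD\}$.
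\item Put $m:=|\eps|(D)$. The socle of $T_0$ is
\begin{itemize}
\item[(a)] $D^{\oplus(m-1)}$ if $p\nmid n$;
\item[(b)] $D^{\oplus(m-2)}$ if $p\mid n$ and the $p$-core of $\lambda$ is nonempty;
\item[(c)] $D^{\oplus(m-1)}\oplus\bigoplus_{D'}D'$ if the $p$-core of $\lambda$ is empty, where $D'$ runs over the partners of $D$.
\end{itemize}
\end{enumerate}
The head of each block component of $T$ is isomorphic to its socle.
\end{Thm}

\begin{Ex}
Let $p=3$ and $\lambda=(8,7,4,1)$. On labels we have
$$\te_1\lambda=(8,7,3,1),\quad \tf_2\te_1\lambda=(8,7,3,1,1),$$
$$\tf_2\lambda=(8,7,5,1),\quad \te_1\tf_2\lambda=(7,7,5,1).$$
So $D^\lambda\otimes D^{(19,1)}$ has an indecomposable summand with socle $D^{(8,7,3,1,1)}\oplus D^{(7,7,5,1)}$.
\end{Ex}

The cases (b) and (c) require some information on the restriction map
$$\rho_{D',D}:\Ext^1_{S_n}(D',D)\longrightarrow\Ext^1_{S_{n-1}}(D',D).$$
We determine its kernel in the next two subsections.

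\subsection{Extensions that split over $S_{n-1}$}
\begin{Lem}\label{Lem:disjoint}
Let $D\neq D'$ be simple. The map $\rho_{D',D}$ is zero if $\tau(D)\cap\tau(D')=\varnothing$, and is injective otherwise.
\end{Lem}
\begin{proof}
Let $0\to D\to Y\to D'\to0$ be an extension. If the two sets are disjoint, then $\bigoplus_{i\notin\tau(D)}E_iY$ is an $S_{n-1}$-stable complement to $D$.

Now let $i\in\tau(D)\cap\tau(D')$, and suppose that $Y$ is nonsplit but splits over $S_{n-1}$. A section $E_iD'\to E_iY$ gives a map $F_iE_iD'\to Y$ whose composition with $Y\to D'$ is nonzero. Since $Y$ is nonsplit, this map is surjective. By Proposition \ref{Prop:CR}(2) and (\ref{eq:F_factors}), all composition factors of $F_iE_iD'$ other than $D'$ have $\eps_i<\eps_i(D')$. So $\eps_i(D)<\eps_i(D')$. The same argument for $Y^*$ gives the opposite inequality.
\end{proof}

The next lemma is a special case of the Kleshchev--Martin conjecture on self-extensions; for that conjecture see \cite{GKM} and \cite{KM}. We give a direct proof. The passage to $E_i^rY$ in Step 2 follows \cite{GKM}.

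\begin{Lem}\label{Lem:self}
If $p\mid n$, then $\rho_{D,D}$ is injective for every simple $D$.
\end{Lem}
\begin{proof}
Let $Y$ be a self-extension of $D$ that splits over $S_{n-1}$. Identify $Y$ with $D\oplus D$ as an $S_{n-1}$-module, the first summand being the $S_n$-submodule. Put $C_s(u):=\prod_{t\leqslant s}(u-J_t)$. The coefficients of this polynomial are central in $\F S_s$.

{\it Step 1.} We claim that $C_n(u)$ acts on $Y$ by a scalar polynomial. The elements $J_n$ and $C_n(u)$ act on $Y$ by matrices
$$\begin{pmatrix}J&B\\0&J\end{pmatrix},\qquad\begin{pmatrix}c(u)&d(u)\\0&c(u)\end{pmatrix},$$
where $J,B\in\End_{S_{n-1}}(D)$, $c,d\in\F[u]$ and $\deg d<\deg c$. The element $C_{n-1}(u)$ acts diagonally, by $c(u)(u-J)^{-1}$. So the identity $C_n(u)=C_{n-1}(u)(u-J_n)$ gives
\begin{equation}\label{eq:B}
B=-g(u)(u-J),\qquad g:=d/c.
\end{equation}
Suppose $d\neq0$. Then $g$ is not constant. Evaluating (\ref{eq:B}) at two points where $g$ takes different values, we see that $J$ is a scalar.

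Let $z_s:=\sum_{t\leqslant s}J_t$ be the sum of the transpositions in $S_s$. The element $z_{n-1}=z_n-J_n$ acts on $D$ by a scalar $\kappa$. Since $Y$ splits over $S_{n-1}$, it acts on $Y$ by $\kappa$ as well. The sum of the conjugates of $z_{n-1}$ over $S_n/S_{n-1}$ is $(n-2)z_n$, and it acts on $Y$ by $n\kappa=0$. As $p\nmid n-2$, the element $z_n$ annihilates $Y$. So $J_n$ is a scalar on $Y$ and $B=0$. By (\ref{eq:B}), this contradicts $d\neq0$.

{\it Step 2.} Choose $i$ with $r:=\eps_i(D)>0$ and put $L_0:=\te_i^{\,r}D$. The space $E_i^rY$ is a module over $\F S_{n-r}\otimes H_r$, where the polynomial generators of the degenerate affine Hecke algebra $H_r$ act by $J_{n-r+1},\ldots,J_n$. Since $Y$ splits over $S_{n-1}$, this space is a direct sum of copies of $L_0$ over $S_{n-r}$. So $C_{n-r}(u)$ acts on it by a scalar polynomial, and by Step 1 so does $\prod_{t>n-r}(u-J_t)$. Hence $H_r$ acts through a matrix algebra, and $E_i^rY\cong(L_0\boxtimes K_r)^{\oplus2}$.

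Choose a simple summand of $E_i^rY$ that maps nontrivially to the quotient $D$ of $Y$. View $Y$ as an $H_n$-module. Frobenius reciprocity gives a map
$$\Ind_{H_{n-r}\otimes H_r}^{H_n}(L_0\boxtimes K_r)\longrightarrow Y$$
whose composition with $Y\to D$ is nonzero. The induced module contains $D$ with multiplicity one, \cite[Lemma 5.1.3]{K2}. So the image is simple, and $Y$ splits.
\end{proof}

\subsection{Extensions between partners}
\begin{Prop}\label{Prop:partner}
Let $D,D'$ be simple with $\tau(D)\cap\tau(D')=\varnothing$. Then $\Ext^1_{S_n}(D',D)$ is one-dimensional if $D$ and $D'$ are partners, and is zero otherwise.
\end{Prop}

For $p=3$ the proof uses the following degree computation. By Lemma \ref{Lem:dichotomy} and (\ref{eq:adj}), any nonzero map $F_iL'\to F_jL$ with $L,L'$ simple and $i\neq j$ is homogeneous.

\begin{Lem}\label{Lem:degree}
Let $i\neq j$, let $L,L'$ be simple with $\eps_i(L')=0$, and let $g:F_iL'\to F_jL$ be nonzero. Then
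$$\deg g=\begin{cases}\varphi_i(L')+\varphi_j(E_iL)-2&\text{if }\eps_i(L)=1,\\ \varphi_i(L')+\varphi_j(L)-2&\text{otherwise.}\end{cases}$$
In both cases $\deg g\leqslant\varphi_i(L')+\varphi_j(L)-2$.
\end{Lem}
\begin{proof}
If $\eps_i(L)\neq1$, we are in case (b) of Lemma \ref{Lem:dichotomy}. Then $\tf_iL'=\tf_jL$. By uniqueness, $g$ maps the head of $F_iL'$ onto the socle of $F_jL$, and the formula follows from Subsection \ref{SS_grad}.

Let $\eps_i(L)=1$, and let $Y$ be the image of $g$. Since $\Hom(F_iL',F_jL)$ is one-dimensional and $x$ is nilpotent, we have $g\circ x=0$. By (\ref{eq:once}), the module $\tf_iL'$ occurs in $Y$ exactly once. It is the head, and it is shifted by $1-\varphi_i(L')+\deg g$. By (\ref{eq:F_factors}), the functor $E_i$ kills all other composition factors of $Y$. So $E_iY$ is $L'$ with the same shift. Being a simple submodule of $E_iF_jL\cong F_jE_iL$, it is the socle, whose shift is $\varphi_j(E_iL)-1$. This gives the formula. The last assertion follows from (\ref{eq:monot}).
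\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:partner}]
Steps 1 and 2 show that a nonzero $\Ext^1$ is one-dimensional and forces $D,D'$ to be partners. Steps 3--5 prove the converse.

{\it Step 1.} Let $0\to D\to Y\to D'\to0$ be nonsplit, and take any $j\in\tau(D)$ and $i\in\tau(D')$. Put $s:=\eps_j(D)$. A surjection $E_j^sY=E_j^sD\to\te_j^{\,s}D$ gives a map $Y\to F_j^s\te_j^{\,s}D$ that is nonzero on $D$, and hence is injective. Applying $E_i$, we get
$$0\neq E_iD'=E_iY\subset F_j^sE_i\te_j^{\,s}D.$$
By adjunction, $E_j^sE_iD'\neq0$. Since $E_jD'=0$, we get $s=1$ from (\ref{eq:Serre}). Using $Y^*$, we get $\eps_i(D')=1$ as well. So $L:=E_jD$ and $L':=E_iD'$ are simple.

{\it Step 2.} We have $\Ext^t(D',F_jL)=\Ext^t(E_jD',L)=0$ for all $t$. Therefore
$$\Ext^1(D',D)\cong\Hom(D',F_jL/D).$$
If this space has dimension $d$, then $F_jL$ contains an extension of $(D')^{\oplus d}$ by $D$. Applying $E_i$, we get $(L')^{\oplus d}\subset E_iF_jL$. Note that $\te_i\tf_jL=\te_iD=0$. So Theorem \ref{Thm:EF}(2) gives $d=1$ and $L'=\tf_j\te_iL$. This is (\ref{eq:partner}).

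{\it Step 3.} Conversely, let $D,D'$ be partners. Every element of $\tau(D)$ is adjacent to every element of $\tau(D')$. As $p\neq4$, one of the two sets is a singleton. By duality we may assume $\tau(D')=\{i\}$. Fix $j\in\tau(D)$ and put $L:=E_jD$, $L':=E_iD'$. These modules are simple, and $\eps_j(L)=\eps_i(L')=0$. By (\ref{eq:Serre}) and (\ref{eq:partner}), we have $\eps_i(L)=\eps_j(L')=1$ and $E_iL=E_jL'$.

So $L'=\tf_j\te_iL$, and there is a nonzero map $f:F_iL'\to F_jL$, unique up to a scalar. Its image $Y$ has simple head $D'$ and simple socle $D$. It is enough to prove that $Y$ has length $2$.

By uniqueness, $f\circ x=0$ and $x\circ f=0$. So (\ref{eq:once}) shows that $D'$ and $D$ occur in $Y$ once each. Suppose that $Y$ has another composition factor $Z$. By (\ref{eq:F_factors}), we have $E_iZ=E_jZ=0$. Choose $k\in\tau(Z)$, so that $k\neq i,j$. The nonzero module $E_kY$ is a quotient of $F_iE_kL'$. Since $E_kD'=0$, it follows from (\ref{eq:Serre}) that $k$ is adjacent to $i$ and $\eps_k(L')=1$. Hence $E_kL'$ is simple, and $E_kY$ has simple head $\tf_iE_kL'$. By (\ref{eq:monot}), all composition factors of $Y$ have $\eps_k\leqslant1$.

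{\it Step 4.} Suppose $k\in\tau(D)$. Then (\ref{eq:partner}) for the pair $i,k$ gives $\tf_iE_kL'=\te_kD$. The module $E_k(Y/D)$ is a quotient of $E_kY$, and it is nonzero because $Z$ occurs in $Y/D$. So $\te_kD$ is one of its composition factors. But $E_k$ sends every composition factor $Z'$ of $Y$ to $\te_kZ'$. Hence $D$ occurs in $Y/D$, which is impossible.

{\it Step 5.} Suppose $k\notin\tau(D)$. Since $0\neq E_kY\subset F_jE_kL$, we see from (\ref{eq:Serre}) that $k$ is adjacent to $j$ and that $E_kL$ is simple. The residues $i,j,k$ are now pairwise adjacent, so $p=3$. We compute the degree of $f$ in two ways.

We have $\eps_j(E_iL)=\eps_j(E_jL')=0=\eps_j(L)$. Comparing weights, we get $\varphi_j(E_iL)=\varphi_j(L)-1$. So Lemma \ref{Lem:degree} gives
$$\deg f=\varphi_i(L')+\varphi_j(L)-3.$$
On the other hand, $E_kf$ is a nonzero map $F_iE_kL'\to F_jE_kL$ of the same degree. By (\ref{eq:Serre2}), we have $\eps_i(E_kL')=\eps_j(E_kL)=0$. Comparing weights again, we get $\varphi_i(E_kL')=\varphi_i(L')-1$ and $\varphi_j(E_kL)=\varphi_j(L)-1$. So Lemma \ref{Lem:degree} applied to $E_kf$ gives
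$$\deg f\leqslant\varphi_i(L')+\varphi_j(L)-4.$$
This contradiction shows that $Z$ does not exist.
\end{proof}

\subsection{Proof of the main theorem}
Let $M$ be the permutation module $\F^n$ and $N:=D^{(n-1,1)}$. Then
\begin{equation}\label{eq:DM}
D\otimes M\cong\Ind\Res D=\bigoplus_{i,j}F_jE_iD.
\end{equation}
The summands with $i=j$ lie in the block of $D$. The summand with $i\neq j$ lies in the block obtained by replacing one residue $i$ with $j$, and these blocks are pairwise distinct. The module $M$ has $N$ as a composition factor with multiplicity one, and its other composition factors are trivial. So $T$ and $D\otimes M$ have the same components outside the block of $D$, and (1) follows from Theorem \ref{Thm:EF}. The assertion about heads holds because $T$ and all simple modules are self-dual.

If $p\nmid n$, then $D\otimes M\cong D\oplus T$, and (2a) follows from Theorem \ref{Thm:EF}(1).

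Now let $p\mid n$, and let $S\subset M$ be the kernel of the augmentation. We have exact sequences
\begin{equation}\label{eq:ses}
0\to S\to M\to\F\to0,\qquad 0\to\F\to S\to N\to0.
\end{equation}
Take a simple $D'$ in the block of $D$ and put $U:=\Hom_\F(D',D)$. We write $H^t$ for the cohomology of $S_n$, so that $\Hom_{S_n}(D',T)=H^0(U\otimes N)$. The second sequence in (\ref{eq:ses}) gives
\begin{equation}\label{eq:les}
0\to H^0(U)\to H^0(U\otimes S)\to H^0(U\otimes N)\to H^1(U)\xrightarrow{\ \iota\ }H^1(U\otimes S).
\end{equation}
By Shapiro's lemma, the composition of $\iota$ with the map $H^1(U\otimes S)\to H^1(U\otimes M)$ is $\rho_{D',D}$.

Suppose first that $D'\neq D$. Then $H^0(U)=0$, and $H^0(U\otimes M)=0$ by (\ref{eq:DM}) and Theorem \ref{Thm:EF}(1). The first sequence in (\ref{eq:ses}) shows that $H^0(U\otimes S)=0$ and that $H^1(U\otimes S)$ embeds into $H^1(U\otimes M)$. So (\ref{eq:les}) gives
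$$\Hom_{S_n}(D',T)\cong\ker\rho_{D',D}.$$
By Lemma \ref{Lem:disjoint} and Proposition \ref{Prop:partner}, this space is one-dimensional if $D'$ is a partner of $D$, and is zero otherwise. If the core of $\lambda$ is nonempty, there are no partners. Indeed, by Subsection \ref{SS_blocks} there is $i$ with $\wt_i<0$ on the block, and this $i$ belongs to both $\tau(D)$ and $\tau(D')$.

Finally, suppose $D'=D$. By Lemma \ref{Lem:self} the map $\iota$ is injective, so
$$\dim\Hom_{S_n}(D,T)=\dim H^0(U\otimes S)-1.$$
The space $H^0(U\otimes S)$ is the kernel of the relative trace
$$\operatorname{Tr}:\End_{S_{n-1}}(D)\longrightarrow\End_{S_n}(D)=\F.$$
By Proposition \ref{Prop:CR}(3), the source has dimension $m$ and is spanned by the powers of $J_n$.

If the core is nonempty, choose $i$ with $\wt_i(D)<0$. Then $D$ is a direct summand of $\Ind\Res D$ by Proposition \ref{Prop:CR}(4), and $\operatorname{Tr}\neq0$ by Higman's criterion. So the multiplicity of $D$ in the socle of $T$ is $m-2$.

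If the core is empty, then $D$ lies in the principal block. The central element $\operatorname{Tr}(J_n^t)\in\F S_n$ acts on $D$ by the same scalar as on the trivial module, that is, by $n(n-1)^t=0$. So $\operatorname{Tr}=0$, and the multiplicity is $m-1$. This completes the proof of (2b) and (2c). \qed

\subsection{Applications}
The first application is a criterion for complete reducibility. We set $\eps_i(0)=\varphi_i(0)=0$.

\begin{Cor}
Suppose $p\nmid n$. The module $D\otimes D^{(n-1,1)}$ is semisimple if and only if $\eps_i(D)\varphi_i(D)=0$ for all $i$, and
$$\eps_i(D)\,\varphi_j(\te_iD)\leqslant1,\qquad\varphi_j(D)\,\eps_i(\tf_jD)\leqslant1\qquad\text{for all }i\neq j.$$
\end{Cor}
\begin{proof}
We have to decide when the summands in (\ref{eq:DM}) are semisimple. The module $F_iE_iD$ has socle $D^{\oplus\eps_i(D)}$ and contains $D$ at least $\eps_i(D)(\varphi_i(D)+1)$ times. So it can be semisimple only if $\eps_i(D)\varphi_i(D)=0$. Under this condition it is semisimple by Proposition \ref{Prop:CR}(4).

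For $i\neq j$ the module $F_jE_iD$ is semisimple exactly when it is simple or zero. The two displayed products are lower bounds for the multiplicities of $\tf_j\te_iD$ and $\te_i\tf_jD$ in it, so the inequalities are necessary. Conversely, assume them and let $F_jE_iD\neq0$. By Theorem \ref{Thm:EF}(2), one of the two products is nonzero, and hence equals $1$. Proposition \ref{Prop:CR}(1) applied twice shows that $F_jE_iD$ is simple.
\end{proof}

Next, consider the rational representations of $\GL_n(\F)$, and let $V$ be the natural module. The functors $V\otimes\bullet=\bigoplus_iF_i$ and $V^*\otimes\bullet=\bigoplus_iE_i$ define a simply laced action, \cite{BK1}, \cite[7.5]{CR}. Here (A1) is obtained from $V\otimes V^*\cong V^*\otimes V$ by projecting to linkage classes.

The crystal on the simple modules $L(\lambda)$ is given by \cite[Theorems B, B$'$]{BK1}. For $a=1,\ldots,n$ write $+$ if $\lambda_a-a+1\equiv i$ and $-$ if $\lambda_a-a\equiv i$ modulo $p$. Delete consecutive pairs $-+$ as long as possible. The number of remaining pluses is $\varphi_i(L(\lambda))$. The operator $\tf_i$ adds $1$ to the entry of $\lambda$ at the last remaining $+$, and $\te_i$ subtracts $1$ from the entry at the first remaining $-$. Since $\gl_n\otimes L=\bigoplus_{i,j}E_iF_jL$, Theorem \ref{Thm:EF} gives the following.

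\begin{Cor}
Let $L$ be a simple rational $\GL_n(\F)$-module. The socle and the head of $\gl_n\otimes L$ are isomorphic to the direct sum of $\sum_i\varphi_i(L)$ copies of $L$ and, for each ordered pair $i\neq j$, of the nonzero elements of the set $\{\tf_j\te_iL,\ \te_i\tf_jL\}$.
\end{Cor}

In the same way, Theorem \ref{Thm:EF} applies to Shan's action of $\widehat{\slt}_e$, $e\geqslant3$, on the categories $\mathcal{O}$ of cyclotomic rational Cherednik algebras, \cite{Shan}; there (A1) is provided by \cite{R}. Combined with the description of the crystal operators on multipartitions in \cite[Theorem 5.1]{L}, it determines the socle of $\Ind\Res L$ from the label of a simple module $L$.

\begin{thebibliography}{GKM}
\bibitem[BeK]{BeK} C. Bessenrodt, A. Kleshchev, {\it On tensor products of modular representations of symmetric groups}, Bull. London Math. Soc. 32 (2000), 292--296.
\bibitem[BK1]{BK1} J. Brundan, A. Kleshchev, {\it On translation functors for general linear and symmetric groups}, Proc. London Math. Soc. 80 (2000), 75--106.
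\bibitem[BK2]{BK2} J. Brundan, A. Kleshchev, {\it Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009), 1883--1942.
\bibitem[CR]{CR} J. Chuang, R. Rouquier, {\it Derived equivalences for symmetric groups and $\slt_2$-categorification}, Ann. of Math. 167 (2008), 245--298.
\bibitem[GKM]{GKM} H. Geranios, A. Kleshchev, R. Muth, {\it On self-extensions of irreducible modules over symmetric groups}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem[GV]{GV} I. Grojnowski, M. Vazirani, {\it Strong multiplicity one theorems for affine Hecke algebras of type A}, Transform. Groups 6 (2001), 143--155.
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, {\it Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
\bibitem[K1]{K1} A. Kleshchev, {\it Branching rules for modular representations of symmetric groups II}, J. Reine Angew. Math. 459 (1995), 163--212.
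\bibitem[K2]{K2} A. Kleshchev, {\it Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.
\bibitem[KM]{KM} {\it Kleshchev--Martin conjecture for cyclotomic KLR algebras of affine type A}, preprint, arXiv:2612.41395.
\bibitem[KMT]{KMT} A. Kleshchev, L. Morotti, P. H. Tiep, {\it Irreducible restrictions of representations of symmetric groups in small characteristics: reduction theorems}, Math. Z. 293 (2019).
\bibitem[L]{L} I. Losev, {\it Highest weight $\slt_2$-categorifications I: crystals}, Math. Z. 274 (2013), 1231--1247.
\bibitem[Mo]{Mo} L. Morotti, {\it Irreducible tensor products for symmetric groups in characteristic 2}, Proc. London Math. Soc. 116 (2018), 1553--1598.
\bibitem[R]{R} R. Rouquier, {\it 2-Kac-Moody algebras}, arXiv:0812.5023.
\bibitem[S]{Shan} P. Shan, {\it Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 147--182.
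\end{thebibliography}
\end{document}
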